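\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,xspace,mathpazo}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\setcover}{\textnormal{\textsc{SetCover}}\xspace}
\newcommand{\clique}{\textnormal{\textsc{Clique}}\xspace}
\newcommand{\Wone}{\ensuremath{\mathsf{W}[1]}\xspace}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}\xspace}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Hcal}{\mathcal{H}}

\title{A Self-Contained Proof of Near-Logarithmic\\ Inapproximability of Parameterized Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
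\maketitle

\begin{abstract}
In $k$-\setcover we ask whether $k$ out of $n$ given sets cover a universe $U$. Lin and Zheng proved that, for $k^{\Omega(k^2)}\le\rho\le n^{O(1)}$, approximating this problem within $\Omega\big(\frac{\log\rho}{k^2\log\log\rho}\big)$ is \Wone-hard even when $|U|\le\rho\log n$.

We prove their theorem in about a page, by a deterministic reduction, using no outside result except the \Wone-hardness of \clique. The shortest earlier route we know, due to Guruswami and Ren, relies on the explicit perfect hash families of color coding. We keep their covering gadget and replace the hashing theorem by one greedy rule with a five-line analysis. The proof gives the ratio $\frac{\log\rho}{10k\log\log\rho}$ for all $k^{10k}\le\rho\le n^{O(1)}$.
\end{abstract}

\section{Introduction}

An instance of \setcover is a family $\Scal$ of $n$ subsets of a universe $U$, and $\opt$ denotes the least number of these sets that together contain every element. The greedy algorithm comes within a factor $1+\ln|U|$ of $\opt$~\cite{Joh74}, and no polynomial-time algorithm improves the leading constant unless $\mathsf P=\mathsf{NP}$~\cite{Fei98,DS14}. The parameterized question is whether time $f(k)n^{O(1)}$ buys a better ratio on instances with $\opt\le k$.

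\paragraph{Known lower bounds.}
Assuming $\Wone\ne\FPT$, constant ratios were excluded by Chen and Lin~\cite{CL19}. Ratios of the form $(\log n)^{\varepsilon(k)}$ were then excluded by Karthik, Laekhanukit, and Manurangsi~\cite{KLM19} and by Lin~\cite{Lin19}. In 2026 the bound reached $\Omega_k(\log n/\log\log n)$ in independent works of Lin and Zheng~\cite{LZ26}, Guruswami and Ren~\cite{GR26}, and Karthik~\cite{Kar26}. We know the third work only through its mention in the other two, so our comparisons do not cover it.

\paragraph{Approximation versus universe size.}
The main theorem of~\cite{LZ26} is finer than this: it gives hardness of approximation within $\Omega_k(\log\rho/\log\log\rho)$ on universes of size $\rho\log n$, where $\rho$ may grow arbitrarily slowly with $n$, or depend on $k$ alone. For fixed $k$ this is optimal up to the factor $\log\log\rho$~\cite{LZ26}. Small values of $\rho$ are the demanding case, because the reduction can afford only a single factor of $\log n$.

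\paragraph{Existing proofs.}
Lin and Zheng start from \textsc{VectorSum} and pass through \textsc{LabelCover}. For the hashing step they build two families of linear separators, one by polynomial evaluation and one by conditional expectations, and compose them.

Guruswami and Ren reduce directly from \clique. They state their result in terms of $n$ only, but their reduction also yields the finer theorem when its gap is chosen according to $\rho$. Their argument is short because it imports a theorem of Alon, Yuster, and Zwick~\cite{AYZ95}: perfect hash families from $[N]$ to $[2h]$ of size $2^{O(h)}\log N$ can be constructed efficiently. That theorem in turn composes the hash functions of Schmidt and Siegel~\cite{SS90}, which build on~\cite{FKS84}, with almost independent sample spaces~\cite{NN93}.

\subsection{Our Results}

We show that none of this hashing machinery is needed.

\begin{theorem}\label{thm:main}
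For every \FPT-computable $\rho=\rho(k,n)$ with $k^{10k}\le\rho\le n^{O(1)}$,
\[
\frac{\log\rho}{10k\log\log\rho}\text{-gap $k$-\setcover}
\]
is \Wone-hard on instances $(\Scal,U)$ with $|\Scal|=n$ and $|U|\le\rho\log n$.
\end{theorem}

Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{LZ26}. The hypothesis there, $\rho\ge k^{\Omega(k^2)}$, implies ours for large $k$, and the ratio there has $k^2$ in place of our $k$. The choice $\rho=n$ gives the near-logarithmic bound.

\begin{corollary}
$\frac{\log n}{10k\log\log n}$-gap $k$-\setcover is \Wone-hard.
\end{corollary}

The contribution is the proof. Saving a factor of $k$ is a by-product of starting from \clique, and the reduction of~\cite{GR26} can save it too.

\subsection{Proof Overview}

Let $G$ be a graph on $N$ vertices in which we seek an $s$-clique. There will be one set for each edge of $G$. If $G$ has no $s$-clique, we want any $h$ of these sets to miss some element.

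\paragraph{From words to sets.}
Label every vertex with a word over a small alphabet $[q]$. An element is a pair $(j,H)$, where $j$ is a position in the words and $H$ is a graph on $[q]$ with at most $h$ edges and no $s$-clique. An edge of $G$ covers $(j,H)$ unless the $j$-th letters of its endpoints are adjacent in $H$. A clique of $G$ cannot be mapped into $H$, so its edges cover everything. On the other hand, suppose that $h$ edges contain no $s$-clique and that their endpoints have distinct $j$-th letters. Then these edges miss the element formed by $j$ and their own image.

This gadget is the ``bad graph'' construction of~\cite{GR26}, and is closely related to the local acceptance families of~\cite{LZ26}. We use it unchanged. Our simplification of~\cite{GR26} lies entirely in how the labels are obtained.

\paragraph{Choosing the words.}
There are up to $q^{2h}$ graphs $H$, so any alphabet of size $h^{O(1)}$ is as good as $[2h]$. With this much room, it is enough to control the vertices two at a time: any two words should agree in less than a $1/(2h^2)$ fraction of the positions. The words must also have length $O_h(\log N)$.

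The two most familiar codes do not serve. Reed--Solomon codes need an alphabet that grows with $N$, and the Gilbert--Varshamov search through all words takes $N^{h^{\Theta(1)}}$ time. Instead we write each word one letter at a time. Every earlier word carries a weight that doubles whenever the new word agrees with it, and we always write the letter whose holders weigh least. The total weight stays polynomial in $N$, so no weight doubles more than $O(\log N)$ times.

This rule is a case of derandomization by an exponential potential~\cite{Rag88}. The same potential appears in the weak designs of Raz, Reingold, and Vadhan~\cite{RRV02}, and Porat and Rothschild~\cite{PR11} construct codes in a similar spirit. The use of distance to separate many points at once is also classical~\cite{Alo86}. What we add is the observation that this rule and the gadget above already prove the whole theorem.

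\subsection{Organization}

Section~\ref{sec:prelim} fixes definitions and conventions. Section~\ref{sec:proof} contains the entire proof.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, graphs are simple, and $w[j]$ is the $j$-th letter of a word $w$.

\begin{definition}[$s$-\clique]
Given a graph $G$ and a parameter $s$, decide whether $G$ has $s$ pairwise adjacent vertices.
\end{definition}

This problem is \Wone-hard~\cite{DF95}. Adding a vertex adjacent to all others raises the clique number by one, so we may assume that $s$ and the number of vertices exceed any given constant.

\begin{definition}[$\gamma$-gap $k$-\setcover]
Given an indexed family $\Scal$ of $n$ subsets of $U$ and a parameter $k$, distinguish $\opt\le k$ from $\opt>\max\{1,\gamma\}\cdot k$. Here $\opt=\infty$ if $\Scal$ does not cover $U$.
\end{definition}

As in~\cite{LZ26}, members of $\Scal$ may be empty or repeated. Hardness refers to deterministic many-one \FPT reductions. We call $\rho$ \emph{\FPT-computable} if $\lfloor\rho(k,n)\rfloor$ can be found in time $f(k)n^{O(1)}$ for a computable $f$.

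The two bounds on $\rho$ in Theorem~\ref{thm:main} are compatible only when $n$ is large in terms of $k$. We require them only for $k\ge k_0$ and $n\ge n_0(k)$, where $k_0$ is any constant and $n_0$ is any computable integer-valued function.

\section{Near-Logarithmic Inapproximability of \texorpdfstring{$k$}{k}-\setcover}\label{sec:proof}

\subsection{Greedy Words}

\begin{lemma}\label{lem:words}
Let $N,q\ge2$ be integers and $\ell:=\lceil\log N\rceil$. In $(Nq)^{O(1)}$ time one can construct words $w_1,\dots,w_N\in[q]^{q\ell}$, any two of which agree in fewer than $3\ell$ positions.
\end{lemma}

\begin{proof}
To construct $w_v$, give each of $w_1,\dots,w_{v-1}$ weight $1$. For $j=1,\dots,q\ell$ in turn, divide these words into $q$ classes (possibly empty) by their $j$-th letter. Let $w_v[j]$ be the letter of a class of least total weight, and double the weights in that class.

Each step multiplies the total weight by at most $1+1/q$, so the final total is less than
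\[
N(1+1/q)^{q\ell}\le 2^\ell\cdot4^\ell=2^{3\ell}.
\]
An earlier word that agrees with $w_v$ in $a$ positions has final weight $2^a$. Hence $a<3\ell$. There are $Nq\ell$ steps in all, each on integers below $2^{3\ell}$, which gives the time bound.
\end{proof}

\subsection{From \clique to \texorpdfstring{$k$}{k}-\setcover}

\begin{theorem}\label{thm:reduction}
Given a graph $G=([N],E)$ with $N\ge2$ and integers $s,h\ge3$, a deterministic algorithm constructs a universe $U$ and sets $(S_e)_{e\in E}$ with the following properties.
\begin{itemize}
\item \emph{(Size.)} $|U|\le h^{10h}\log N$.
\item \emph{(Completeness.)} If $G$ has an $s$-clique, then $\opt\le\binom s2$.
\item \emph{(Soundness.)} If $G$ has no $s$-clique, then $\opt>h$.
\item \emph{(Running time.)} The algorithm takes $(Nh^h)^{O(1)}$ time.
\end{itemize}
\end{theorem}

\begin{proof}
Take the words of Lemma~\ref{lem:words} with $q:=6h^2$. Let $\Hcal$ be the set of graphs on $[q]$ with at most $h$ edges and no $s$-clique. Put
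\[
U:=[q\ell]\times\Hcal,\qquad
S_{uv}:=\big\{(j,H)\in U:\ \{w_u[j],w_v[j]\}\notin E(H)\big\}\quad(uv\in E).
\]

\subparagraph{Completeness.}
Let $Q$ be an $s$-clique of $G$, and suppose that the sets of its $\binom s2$ edges all miss some $(j,H)$. Then $\{w_u[j],w_v[j]\}\in E(H)$ for all distinct $u,v\in Q$. Since $H$ has no loops, the letters $w_u[j]$ for $u\in Q$ are distinct, and they form an $s$-clique of $H$. This contradicts $H\in\Hcal$.

\subparagraph{Soundness.}
Suppose $G$ has no $s$-clique, and let $X\subseteq E$ with $|X|\le h$. The edges of $X$ have at most $2h$ endpoints, which form fewer than $2h^2$ pairs. So fewer than $2h^2\cdot3\ell=q\ell$ positions carry an agreement between two endpoints, and at some position $j$ all endpoints have distinct letters. Let $H$ be the graph on $[q]$ with edges $\{w_u[j],w_v[j]\}$ for $uv\in X$. Apart from isolated vertices, $H$ is isomorphic to the subgraph of $G$ formed by $X$, so $H\in\Hcal$. By definition, $(j,H)\notin S_{uv}$ for every $uv\in X$.

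\subparagraph{Size and running time.}
We have $|\Hcal|\le\big(\binom q2+1\big)^h\le q^{2h}$. Since $h\ge3$, $q\le h^4$, and $\ell\le2\log N$,
\[
|U|\le q^{2h+1}\ell\le 2h^{8h+4}\log N\le h^{10h}\log N.
\]
To list $\Hcal$, go through the graphs on $[q]$ with at most $h$ edges, and test each for an $s$-clique by trying the at most $2^h$ subsets of its edges. This, and writing down the sets, takes $(Nh^h)^{O(1)}$ time.
\end{proof}

\subsection{\texorpdfstring{\Wone}{W[1]}-Hardness of \texorpdfstring{$k$}{k}-\setcover}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(G,s)$ be a \clique instance on $N\ge2$ vertices with $k:=\binom s2\ge\max\{3,k_0\}$. Set $n:=\max\{N^2,n_0(k)\}$ and $\rho:=\rho(k,n)$, and let $h$ be the largest integer with $h^{10h}\le\rho$. Then $h\ge k$, because $\rho\ge k^{10k}$.

Apply Theorem~\ref{thm:reduction} and add empty sets until there are exactly $n$ sets. The universe has at most $h^{10h}\log N\le\rho\log n$ elements. Since $h^h\le\rho\le n^{O(1)}$, the reduction runs in \FPT time.

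If $G$ has an $s$-clique, then $\opt\le k$. Otherwise $\opt\ge h+1>k$, and it remains to check that
\[
h+1>\frac{\log\rho}{10\log\log\rho}.
\]
If this failed, we would have $h+1\le\log\rho$, and hence $10(h+1)\log(h+1)\le\log\rho$. That contradicts the maximality of $h$.
\end{proof}

\begin{thebibliography}{KLM19}
\small

\bibitem[Alo86]{Alo86}
N.~Alon. Explicit construction of exponential sized families of $k$-independent sets. \emph{Discrete Math.}, 58(2), 1986.

\bibitem[AYZ95]{AYZ95}
N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM}, 42(4), 1995.

\bibitem[CL19]{CL19}
Y.~Chen and B.~Lin. The constant inapproximability of the parameterized dominating set problem. \emph{SIAM J. Comput.}, 48(2), 2019.

\bibitem[DF95]{DF95}
R.~G. Downey and M.~R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. \emph{Theoret. Comput. Sci.}, 141, 1995.

\bibitem[DS14]{DS14}
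I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014.

\bibitem[Fei98]{Fei98}
U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 45(4), 1998.

\bibitem[FKS84]{FKS84}
M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 31(3), 1984.

\bibitem[GR26]{GR26}
V.~Guruswami and X.~Ren. Almost optimal FPT inapproximability for $k$-SetCover. arXiv:2609.19685, 2026.

\bibitem[Joh74]{Joh74}
D.~S. Johnson. Approximation algorithms for combinatorial problems. \emph{J. Comput. Syst. Sci.}, 9(3), 1974.

\bibitem[Kar26]{Kar26}
Karthik C.~S. Independent work, 2026, as cited in \cite{GR26,LZ26}.

\bibitem[KLM19]{KLM19}
Karthik C.~S., B.~Laekhanukit, and P.~Manurangsi. On the parameterized complexity of approximating dominating set. \emph{J. ACM}, 66(5), 2019.

\bibitem[Lin19]{Lin19}
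B.~Lin. A simple gap-producing reduction for the parameterized set cover problem. In \emph{ICALP}, 2019.

\bibitem[LZ26]{LZ26}
B.~Lin and X.~Zheng. Near-logarithmic inapproximability of parameterized set cover. arXiv:2609.19623, 2026.

\bibitem[NN93]{NN93}
J.~Naor and M.~Naor. Small-bias probability spaces: Efficient constructions and applications. \emph{SIAM J. Comput.}, 22(4), 1993.

\bibitem[PR11]{PR11}
E.~Porat and A.~Rothschild. Explicit nonadaptive combinatorial group testing schemes. \emph{IEEE Trans. Inf. Theory}, 57(12), 2011.

\bibitem[Rag88]{Rag88}
P.~Raghavan. Probabilistic construction of deterministic algorithms: Approximating packing integer programs. \emph{J. Comput. Syst. Sci.}, 37(2), 1988.

\bibitem[RRV02]{RRV02}
R.~Raz, O.~Reingold, and S.~Vadhan. Extracting all the randomness and reducing the error in Trevisan's extractors. \emph{J. Comput. Syst. Sci.}, 65(1), 2002.

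\bibitem[SS90]{SS90}
J.~P. Schmidt and A.~Siegel. The spatial complexity of oblivious $k$-probe hash functions. \emph{SIAM J. Comput.}, 19(5), 1990.

\end{thebibliography}
\end{document}
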